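\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem*{nothma}{Theorem A}
\newtheorem*{nothmb}{Theorem B}
\newtheorem*{nothmc}{Theorem C}

\begin{document}

\title[Toric vector bundles over semifields]{A short proof of the splitting and classification of toric vector bundles over semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
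Jun, Mincheva and Tolliver showed that a toric vector bundle over an idempotent semifield is, in a unique way, an equivariant direct sum of line bundles. We give a short, self-contained proof, valid over every zero-sum-free semifield. It compares an arbitrary frame on each affine chart with an invariant frame on the torus. The same comparison gives their exact sequence for the equivariant Picard group and their Klyachko classification, which we obtain as an equivalence of categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about torus-equivariant vector bundles on the toric scheme $X$ defined by a fan $\Delta$ over a semifield $K$. When $K$ is a field, Klyachko \cite{Kly} described these bundles by filtrations of a vector space, one for each ray of $\Delta$. Such a bundle splits on each affine chart, but usually not on all of $X$.

In the absence of subtraction there are very few invertible matrices, and bundles are more rigid. Pirashvili \cite{Pir} showed that vector bundles on connected separated monoid schemes are sums of line bundles. Jun, Mincheva and Tolliver \cite[Theorem 4.7]{JMTvb} showed the same for irreducible schemes built from zero-sum-free semirings. In these works, as here, a vector bundle is a Zariski-locally free sheaf. Other definitions over semirings are compared by Borger and Jun \cite{BJ}.

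The equivariant case was settled in \cite{JMT}: over an idempotent semifield, toric vector bundles split equivariantly and admit a Klyachko classification. The proof there encodes the obstruction to splitting a trivial bundle as a morphism $G\times X\to S_n$, where $G$ is the acting group, and shows that this morphism is constant. It uses a scheme structure on $S_n$, a Yoneda lemma for irreducible semirings, and the irreducibility of products. The result is then globalized with the non-equivariant splitting theorem. The classification requires a further study of cocycles, a reduction to monoid schemes, and an analogue of Rosenlicht's theorem on units. We know of no other proof of these results.

None of those steps is needed. We start, as Klyachko does, by moving a basis of one fiber around the torus, which gives an invariant frame $e_1,\dots,e_n$ there. A frame on an affine chart restricts to a second frame on the torus. Invertible matrices of Laurent polynomials over $K$ are monomial, so the second frame consists of monomial multiples of the $e_i$. Thus the lines spanned by the $e_i$ extend over every chart, and the exponents of the monomials are the Klyachko data.

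Besides Klyachko's invariant frame, the argument uses two elementary facts: the coordinate semiring of a chart is local with monomial units, and bases over it are unique up to order and scaling. Both facts are due to Jun, Mincheva and Tolliver \cite{JMTpic,JMTvb}, and we reprove each in a few lines. Our contribution is the observation that they suffice.

\subsection{Summary of results}
Let $K$ be a zero-sum-free semifield, for instance an idempotent semifield or $\mathbb{R}_{\geq 0}$. Let $X$ be the toric scheme over $K$ of an arbitrary fan $\Delta$, with torus $G$ and character lattice $\Lambda$. For idempotent $K$, the following is the splitting theorem \cite[Theorem D]{JMT}.

\begin{nothma}[Theorem \ref{theorem: splitting}]
Every toric vector bundle on $X$ is an equivariant direct sum of toric line bundles. The summands are unique up to order, even as subsheaves.
\end{nothma}

The proof gives explicit transition functions and an explicit action for each summand. From these we read off the next two statements, which contain \cite[Theorems E and F]{JMT}.

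\begin{nothmb}[Theorem \ref{theorem: picard}]
The group $\Pic_G(X)$ of toric line bundles fits into an exact sequence
\[
0\to\bigcap_{\sigma\in\Delta}(\Lambda\cap\sigma^\perp)\to\Lambda\to\Pic_G(X)\to\Pic(X)\to 0.
\]
\end{nothmb}

\begin{nothmc}[Theorem \ref{theorem: klyachko}]
Taking the fiber at the identity of $G$ gives an equivalence from the category of toric vector bundles on $X$ to the category of $\Delta$-Klyachko spaces over $K$. In particular, it is a bijection on isomorphism classes.
\end{nothmc}

\subsection{Organization of the paper}
Section \ref{section: preliminaries} contains the definitions and the two algebraic lemmas. Theorems A, B and C are proved in Sections \ref{section: splitting}, \ref{section: picard} and \ref{section: klyachko} respectively.

Appendix \ref{section: appendix} is not used in those proofs. It treats the non-toric splitting result \cite[Theorem B]{JMT} and removes its hypothesis that the underlying bundle be trivial.

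\section{Preliminaries}\label{section: preliminaries}

\subsection{Semirings and vector bundles}
Semirings are commutative, with $1\neq0$. A semiring is \emph{zero-sum-free} if a sum can vanish only when all its terms do. It is \emph{local} if its non-units form an ideal; in that case a sum can be a unit only when one of its terms is. An idempotent semiring is zero-sum-free, since $a+b=0$ gives $a=a+a+b=a+b=0$. Throughout, $K$ is a zero-sum-free semifield, and products of schemes are taken over $K$.

As in \cite{JMT}, $\Spec A$ is the space of all prime ideals of $A$ with its usual structure sheaf, and schemes are glued from such spectra. A \emph{vector bundle} of rank $n$ is a sheaf of modules $E$ locally isomorphic to $\cO^n$. A \emph{frame} over an open set $U$ is a list of sections defining an isomorphism $\cO_U^n\to E|_U$.

For a submonoid $S$ of a lattice, we write $\chi^m$ $(m\in S)$ for the standard basis of the monoid semiring $K[S]$. For the first lemma, see \cite[Proposition 3.4, Lemma 3.10 and Remark 3.11]{JMTpic}.

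\begin{lem}\label{lemma: local}
Let $S$ be a submonoid of a lattice. The units of $K[S]$ are the elements $c\chi^m$ with $c\in K^\times$ and $\pm m\in S$. The semiring $K[S]$ is local and zero-sum-free, and every vector bundle on $\Spec K[S]$ has a global frame.
\end{lem}
\begin{proof}
Let $\supp f$ be the set of exponents occurring in $f$. Nothing cancels in $K$, so
\[
\supp(f+h)=\supp f\cup\supp h,\qquad \supp(fh)=\supp f+\supp h.
\]
If $fh=1$, the second formula forces both supports to be single points, which gives the units. The first formula shows that $K[S]$ is zero-sum-free. It also shows that if $f+h$ is a unit $c\chi^m$, then $f$ or $h$ has support $\{m\}$ and is a unit. So the non-units form an ideal $\mathfrak m$.

A basic open set $D(f)$ contains $\mathfrak m$ only if $f$ is a unit. Hence the only neighborhood of $\mathfrak m$ is the whole spectrum, and a frame near $\mathfrak m$ is a global frame.
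\end{proof}

The second lemma is the local case of \cite[Proposition 3.15]{JMTvb}.

\begin{lem}\label{lemma: bases}
Over a local zero-sum-free semiring, any two finite bases of a free module agree up to order and multiplication by units.
\end{lem}
\begin{proof}
Call the bases $(e_i)$ and $(s_k)$. Write $s_k=\sum_jp_{jk}e_j$ and $e_i=\sum_kq_{ki}s_k$, so that $\sum_kp_{jk}q_{ki}=\delta_{ji}$. Fix $i$. By locality there is a $k$ such that $p_{ik}$ and $q_{ki}$ are units. For $j\neq i$, zero-sum-freeness gives $p_{jk}q_{ki}=0$, so $p_{jk}=0$. Thus $s_k=p_{ik}e_i$. Distinct $i$ give distinct $k$, and by symmetry the two bases have the same size.
\end{proof}

\subsection{Equivariant vector bundles}
Let $E$ be a vector bundle on a $K$-scheme $Y$, and let $A$ be a $K$-algebra. The \emph{fiber} of $E$ at a point $x\in Y(A)$ is the $A$-module $E_x=\Gamma(\Spec A,x^*E)$. The pullback of a section $s$ is written $s(x)\in E_x$. We use the definition of equivariance from \cite[Section 4]{JMT}.

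\begin{mydef}
Let a group scheme $H$ over $K$ act on $Y$. The bundle $E$ is \emph{equivariant} if it is equipped with $A$-linear maps
\[
E_x\to E_{gx},\quad w\mapsto g\cdot w\qquad(g\in H(A),\ x\in Y(A)),
\]
natural in $A$, such that $1\cdot w=w$ and $g\cdot(h\cdot w)=(gh)\cdot w$. Morphisms are $\cO_Y$-linear maps which commute with the action.
\end{mydef}

Let $p,\alpha:H\times Y\to Y$ be the projection and the action. Taking for $(g,x)$ the inclusions of the affine open subsets of $H\times Y$ and gluing, we get an isomorphism $p^*E\to\alpha^*E$. By naturality, its pullback along any $(g,x)$ is the given map $E_x\to E_{gx}$. In particular, actions can be defined, and identities between them checked, on a cover of $Y$ by invariant open sets.

\subsection{Toric schemes}
Fix a lattice $N$ with dual $\Lambda$, and a fan $\Delta$ in $N_{\mathbb R}$; see \cite{Ful} for cones and fans. Let $\Delta(1)$ be the set of rays, and let $v_\rho$ be the primitive generator of a ray $\rho$. For $\sigma\in\Delta$ put
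\[
S_\sigma=\Lambda\cap\sigma^\vee=\{m\in\Lambda:\langle m,v_\rho\rangle\geq0\text{ for all rays }\rho\preceq\sigma\}.
\]
The invertible elements of $S_\sigma$ form the group $\Lambda\cap\sigma^\perp$.

The toric scheme $X$ is glued from the charts $U_\sigma=\Spec K[S_\sigma]$, with $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$. Every chart contains the torus $G=U_{\{0\}}=\Spec K[\Lambda]$, which acts on it by the rule $\chi^m(gx)=\chi^m(g)\chi^m(x)$. We write $\one\in G(K)$ for the identity. A \emph{toric vector bundle} is a $G$-equivariant vector bundle on $X$.

Restriction of functions from $U_\sigma$ to $G$, and from $G\times U_\sigma$ to $G\times G$, is given by the inclusions
\begin{equation}\label{eq: inclusions}
K[S_\sigma]\subseteq K[\Lambda],\qquad K[\Lambda\times S_\sigma]\subseteq K[\Lambda\times\Lambda].
\end{equation}
So an identity between such functions holds as soon as it holds on the torus.

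\section{Splitting of toric vector bundles}\label{section: splitting}

In this section we prove Theorem A. A section $e$ of a toric vector bundle over $G$ is \emph{invariant} if $g\cdot e(x)=e(gx)$ for all $K$-algebras $A$ and all $g,x\in G(A)$.

\begin{lem}\label{lemma: invariant frame}
A toric vector bundle $E$ has a frame over $G$ consisting of invariant sections.
\end{lem}
\begin{proof}
By Lemma \ref{lemma: local}, $E|_G$ is free. Choose a basis $w_1,\dots,w_n$ of $E_\one$. By base change it gives a basis of the fiber at the neutral element of $G(A)$, for every $A$. Let $t\in G(K[\Lambda])$ be the tautological point, so that $E_t=\Gamma(G,E)$. Since $t$ acts by a linear isomorphism, the elements $e_i=t\cdot w_i$ form a basis of $\Gamma(G,E)$, hence a frame. Naturality gives $e_i(x)=x\cdot w_i$ for every point $x$ of $G$. Therefore $g\cdot e_i(x)=e_i(gx)$.
\end{proof}

\begin{pro}\label{proposition: frames}
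Let $E$ be a vector bundle on $X$, and let $e_1,\dots,e_n$ be a frame over $G$. There are frames $s_{\sigma,1},\dots,s_{\sigma,n}$ over the charts $U_\sigma$, and elements $u_{\sigma,i}\in\Lambda$, such that
\begin{equation}\label{eq: transition}
u_{\tau,i}-u_{\sigma,i}\in(\sigma\cap\tau)^\perp\quad\text{and}\quad s_{\sigma,i}=\chi^{u_{\tau,i}-u_{\sigma,i}}s_{\tau,i}\ \text{ on }U_{\sigma\cap\tau}.
\end{equation}
If $E$ is toric and the $e_i$ are invariant, then moreover
\begin{equation}\label{eq: action}
g\cdot s_{\sigma,i}(x)=\chi^{u_{\sigma,i}}(g)\,s_{\sigma,i}(gx)\qquad(g\in G(A),\ x\in U_\sigma(A)).
\end{equation}
\end{pro}
\begin{proof}
By Lemma \ref{lemma: local}, $E$ has a frame $(s_{\sigma,i})_i$ over $U_\sigma$. Its restriction to $G$ is a second basis of the $K[\Lambda]$-module $\Gamma(G,E)$. By Lemmas \ref{lemma: local} and \ref{lemma: bases}, after reordering the $s_{\sigma,i}$ and rescaling them by elements of $K^\times$, we have
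\[
s_{\sigma,i}|_G=\chi^{-u_{\sigma,i}}e_i\qquad\text{for some }u_{\sigma,i}\in\Lambda.
\]
The matrix expressing $(s_{\sigma,i})_i$ in terms of $(s_{\tau,i})_i$ has entries in $K[S_{\sigma\cap\tau}]$. By \eqref{eq: inclusions} it may be computed on $G$, where it is diagonal with entries $\chi^{u_{\tau,i}-u_{\sigma,i}}$. Exchanging $\sigma$ and $\tau$, we see that $\pm(u_{\tau,i}-u_{\sigma,i})\in S_{\sigma\cap\tau}$. This proves \eqref{eq: transition}.

In the toric case, the action over $U_\sigma$ is given in the frame $(s_{\sigma,i})_i$ by a matrix of functions on $G\times U_\sigma$. By \eqref{eq: inclusions} it suffices to check \eqref{eq: action} for $x\in G(A)$. There invariance gives
\[
g\cdot s_{\sigma,i}(x)=\chi^{-u_{\sigma,i}}(x)\,e_i(gx)=\chi^{u_{\sigma,i}}(g)\,s_{\sigma,i}(gx).\qedhere
\]
\end{proof}

\begin{mythm}\label{theorem: splitting}
Let $E$ be a toric vector bundle of rank $n$ on $X$. There are toric line bundles $L_1,\dots,L_n\subseteq E$ such that $E=L_1\oplus\dots\oplus L_n$ equivariantly. Every decomposition of $E$ into line bundles has these same summands, up to order.
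\end{mythm}
\begin{proof}
Apply Proposition \ref{proposition: frames} to the frame from Lemma \ref{lemma: invariant frame}. By \eqref{eq: transition}, for each $i$ the subsheaves $\cO_{U_\sigma}s_{\sigma,i}$ glue to a line bundle $L_i\subseteq E$, and $E=\bigoplus_iL_i$. By \eqref{eq: action}, the action preserves each $L_i$.

Let $E=\bigoplus_jM_j$ be another decomposition into line bundles. By Lemma \ref{lemma: local} each $M_j$ is free on $U_\sigma$, and generators of the $M_j$ together form a frame of $E$ there. Lemma \ref{lemma: bases} gives a bijection $\pi_\sigma$ with $M_j|_{U_\sigma}=L_{\pi_\sigma(j)}|_{U_\sigma}$. The sheaves $L_i|_G$ are distinct, so restriction to $G$ shows that $\pi_\sigma=\pi_{\{0\}}$ for all $\sigma$. Hence $M_j=L_{\pi_{\{0\}}(j)}$. The action on an equivariant summand is the restriction of the action on $E$, so it is determined as well.
\end{proof}

\begin{rmk}
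The hypothesis on the semifield cannot be weakened. If $a+b=0$ with $a\neq0$, then $b/a$ is an additive inverse of $1$, so the semifield is a field. Over a field, the tangent bundle of $\mathbb P^2$ is toric and does not split.
\end{rmk}

\section{The equivariant Picard group}\label{section: picard}

In this section we list the toric line bundles and the morphisms between them, and deduce Theorem B.

Let $C(\Delta)$ be the group of those $a=(a_\rho)\in\Z^{\Delta(1)}$ for which there exist elements $u_\sigma\in\Lambda$ $(\sigma\in\Delta)$ with
\[
\langle u_\sigma,v_\rho\rangle=a_\rho\qquad\text{for all rays }\rho\preceq\sigma.
\]
The vector $a$ determines each $u_\sigma$ modulo $\Lambda\cap\sigma^\perp$. Thus $C(\Delta)$ is the classical group of invariant Cartier divisors, and its elements are the Klyachko families of \cite{JMT}. We write $a\leq b$ if $a_\rho\leq b_\rho$ for all $\rho$.

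Given $a\in C(\Delta)$, choose such $u_\sigma$. Since $u_\tau-u_\sigma\in(\sigma\cap\tau)^\perp$, we can define a toric line bundle $L(a)$ with a frame $s_\sigma$ over each $U_\sigma$ by the rules
\begin{equation}\label{eq: L(a)}
s_\sigma=\chi^{u_\tau-u_\sigma}s_\tau\ \text{ on }U_{\sigma\cap\tau},\qquad g\cdot s_\sigma(x)=\chi^{u_\sigma}(g)\,s_\sigma(gx).
\end{equation}
The transition functions form a cocycle. The second rule is an action on each chart, and these actions agree on overlaps because
\[
\chi^{u_\tau-u_\sigma}(x)\,\chi^{u_\tau}(g)=\chi^{u_\sigma}(g)\,\chi^{u_\tau-u_\sigma}(gx).
\]
Replacing $u_\sigma$ by $u_\sigma+m$ with $m\in\Lambda\cap\sigma^\perp$ amounts to replacing $s_\sigma$ by $\chi^{-m}s_\sigma$, so $L(a)$ depends only on $a$. The section $e=\chi^{u_\sigma}s_\sigma|_G$ is invariant and independent of $\sigma$. We use $e(\one)$ to identify $L(a)_\one$ with $K$.

\begin{lem}\label{lemma: hom}
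An equivariant morphism $L(a)\to L(b)$ is determined by the scalar $c\in K$ by which it acts on the fibers at $\one$. A scalar $c$ occurs if and only if $c=0$ or $a\leq b$.
\end{lem}
\begin{proof}
We mark the data of $L(b)$ with primes. Let $\varphi$ be equivariant with $\varphi(e(\one))=c\,e'(\one)$. Acting by the tautological point of $G$ gives $\varphi(e)=c\,e'$. By \eqref{eq: inclusions}, it follows that
\[
\varphi(s_\sigma)=c\,\chi^{u'_\sigma-u_\sigma}s'_\sigma\qquad\text{with}\qquad c\,\chi^{u'_\sigma-u_\sigma}\in K[S_\sigma].
\]
So $c$ determines $\varphi$. The condition on the right holds for all $\sigma$ exactly when $c=0$ or $a\leq b$. When it holds, the formula on the left respects both rules in \eqref{eq: L(a)}, and so defines an equivariant morphism.
\end{proof}

\begin{mythm}\label{theorem: picard}
The map $a\mapsto L(a)$ is a group isomorphism $C(\Delta)\to\Pic_G(X)$, and the sequence
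\[
0\to\bigcap_{\sigma\in\Delta}(\Lambda\cap\sigma^\perp)\to\Lambda\xrightarrow{\ \psi\ }\Pic_G(X)\to\Pic(X)\to0
\]
is exact. Here $\psi(m)$ is $\cO_X$ with $G$ acting through $\chi^m$, and the next map forgets the action.
\end{mythm}
\begin{proof}
In rank one, \eqref{eq: transition} shows that $a_\rho=\langle u_{\sigma,1},v_\rho\rangle$ is independent of $\sigma\succeq\rho$, and \eqref{eq: transition} and \eqref{eq: action} are the rules \eqref{eq: L(a)}. So Proposition \ref{proposition: frames}, applied to an invariant frame, shows that every toric line bundle is isomorphic to some $L(a)$. If $L(a)\cong L(b)$, then $a\leq b\leq a$ by Lemma \ref{lemma: hom}. Finally, \eqref{eq: L(a)} gives $L(a)\otimes L(b)\cong L(a+b)$. This proves the first claim.

Every line bundle has a frame over $G$ by Lemma \ref{lemma: local}, so by \eqref{eq: transition} it underlies some $L(a)$. This is exactness at $\Pic(X)$. The bundle $\psi(m)$ is obtained by taking all $u_\sigma=m$, so it corresponds to $(\langle m,v_\rho\rangle)_\rho$. This identifies the kernel of $\psi$.

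Suppose that $L(a)$ has a global frame $s$. By Lemma \ref{lemma: local}, $s|_{U_\sigma}=c_\sigma\chi^{m_\sigma}s_\sigma$ with $c_\sigma\in K^\times$ and $m_\sigma\in\Lambda\cap\sigma^\perp$. Then $s|_G=c_\sigma\chi^{m_\sigma-u_\sigma}e$, so $m=u_\sigma-m_\sigma$ is independent of $\sigma$. Hence $a_\rho=\langle m,v_\rho\rangle$ for all $\rho$, and $L(a)\cong\psi(m)$.
\end{proof}

\section{Klyachko's theorem over a zero-sum-free semifield}\label{section: klyachko}

In this section we prove Theorem C. The following definition is Klyachko's, as adapted to semifields in \cite[Section 8]{JMT}.

\begin{mydef}
A \emph{$\Delta$-Klyachko space} is a free $K$-module $V$ of finite rank carrying, for each ray $\rho$, a decreasing filtration $(V^\rho(j))_{j\in\Z}$ with union $V$ and intersection $0$. For each $\sigma\in\Delta$, the module must admit a grading $V=\bigoplus V_{[u]}$ by $\Lambda/(\Lambda\cap\sigma^\perp)$ such that
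\begin{equation}\label{eq: compatibility}
V^\rho(j)=\sum_{\langle u,v_\rho\rangle\geq j}V_{[u]}\qquad\text{for all rays }\rho\preceq\sigma\text{ and all }j\in\Z.
\end{equation}
Morphisms are the linear maps that preserve all the filtrations.
\end{mydef}

Let $E$ be a toric vector bundle. By Theorems \ref{theorem: splitting} and \ref{theorem: picard}, we have $E=\bigoplus_iL_i$ with $L_i\cong L(a_i)$, and the pairs $(L_i,a_i)$ are unique up to order. So the fiber $E_\one$ has canonical filtrations
\begin{equation}\label{eq: filtration}
E_\one^\rho(j)=\bigoplus_{i\,:\,a_{i,\rho}\geq j}(L_i)_\one.
\end{equation}
They make it a $\Delta$-Klyachko space: for a cone $\sigma$, place $(L_i)_\one$ in the degree $[u_{\sigma,i}]$ determined by $a_i$.

\begin{mythm}\label{theorem: klyachko}
The assignment $E\mapsto E_\one$ is an equivalence from the category of toric vector bundles on $X$ to the category of $\Delta$-Klyachko spaces over $K$.
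\end{mythm}
\begin{proof}
Let $E=\bigoplus_iL(a_i)$ and $F=\bigoplus_kL(b_k)$. By Lemma \ref{lemma: hom}, passing to fibers identifies the equivariant morphisms $E\to F$ with the matrices $(c_{ki})$ over $K$ such that $a_i\leq b_k$ whenever $c_{ki}\neq0$. By \eqref{eq: filtration}, these are exactly the matrices of the maps $E_\one\to F_\one$ that preserve the filtrations. So the assignment is a fully faithful functor.

Now let $V$ be a $\Delta$-Klyachko space with basis $w_1,\dots,w_n$. Fix $\sigma$ and a grading as in \eqref{eq: compatibility}, and write $w_i$ as the sum of its homogeneous components. All coordinates of $w_i$ except the $i$-th vanish. Since $K$ is zero-sum-free, the same is true of each component. Some component is therefore a nonzero multiple of $w_i$, so $w_i$ is itself homogeneous, say of degree $[u_{\sigma,i}]$.

As the sum $\bigoplus V_{[u]}$ is direct, each $V_{[u]}$ is spanned by the $w_i$ of degree $[u]$. Thus for $\rho\preceq\sigma$, the module $V^\rho(j)$ is spanned by the $w_i$ with $\langle u_{\sigma,i},v_\rho\rangle\geq j$. In particular,
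\[
a_{i,\rho}:=\langle u_{\sigma,i},v_\rho\rangle=\max\{j:w_i\in V^\rho(j)\}
\]
does not depend on $\sigma\succeq\rho$. Hence $a_i\in C(\Delta)$, and $V$ is isomorphic to the $\Delta$-Klyachko space of $\bigoplus_iL(a_i)$.
\end{proof}

\appendix

\section{Equivariant splitting on irreducible schemes}\label{section: appendix}

In this appendix $K$ is idempotent, so every $K$-algebra is zero-sum-free. Without an open orbit there is no invariant frame to start from. We return instead to the idea of \cite[Section 5]{JMT}, that an irreducible group cannot permute the coordinate lines, and shorten its proof. The first lemma is a case of \cite[Theorem 4.7]{JMTvb}. The second, together with the homomorphism to the Boolean semifield $\B=\{0,1\}$ used to prove it, appears in \cite[Section 5]{JMT}.

\begin{lem}\label{lemma: lines}
A vector bundle on an irreducible $K$-scheme is a direct sum of line subbundles, which are unique up to order.
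\end{lem}
\begin{proof}
Take frames $(s_i)$ and $(s'_i)$ over nonempty open sets $U$ and $U'$. By Lemma \ref{lemma: bases} for the stalks, near each point of $U\cap U'$ there is a unique permutation $\pi$ such that each $s'_{\pi(i)}$ is a unit multiple of $s_i$. Since $U\cap U'$ is nonempty and connected, $\pi$ is constant.

Reorder every local frame so that its permutation relative to one fixed frame is the identity. Any three nonempty open sets meet, so the permutation between any two frames is then the identity. Hence the sheaves $\cO s_i$ glue to line bundles $L_i$ whose direct sum is the given bundle. Any other decomposition into line bundles is locally given by a frame. Its summands therefore agree with the $L_i$ up to a locally constant, hence constant, permutation.
\end{proof}

\begin{lem}\label{lemma: product}
The product of two irreducible $K$-schemes is irreducible.
\end{lem}
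\begin{proof}
Let $A$ be a $K$-algebra with irreducible spectrum. As for rings, this means that the nilradical of $A$ is prime. By the binomial formula and zero-sum-freeness, a sum is nilpotent exactly when all its terms are. So there is a homomorphism $\nu_A:A\to\B$ sending nilpotents to $0$ and all other elements to $1$.

For two such algebras $A$ and $A'$, the maps $\nu_A$ and $\nu_{A'}$ agree on $K$ and induce $\nu:A\otimes_KA'\to\B$. If $\nu(\sum_ia_i\otimes a'_i)=0$, then each term has a nilpotent factor, so the sum is nilpotent. Thus the nilradical of $A\otimes_KA'$ is the prime ideal $\nu^{-1}(0)$, which settles the affine case. In general, the product is covered by the irreducible open sets $U\times U'$ with $U$ and $U'$ nonempty affine open sets. Any two of these contain a third and so meet. Hence their union is irreducible.
\end{proof}

\begin{mythm}
Let an irreducible group scheme $H$ over $K$ act on an irreducible $K$-scheme $Y$. Every equivariant vector bundle $E$ on $Y$ is a direct sum of equivariant line bundles, uniquely up to order.
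\end{mythm}
\begin{proof}
Write $E=\bigoplus_iL_i$ as in Lemma \ref{lemma: lines}, which also gives the uniqueness. By Lemma \ref{lemma: product}, the same uniqueness holds on $H\times Y$. So the action $p^*E\to\alpha^*E$ carries $p^*L_i$ onto $\alpha^*L_{\pi(i)}$ for some permutation $\pi$. Along $y\mapsto(1,y)$ the action pulls back to the identity of $E$. Hence $\pi$ is the identity, and each $L_i$ is preserved.
\end{proof}

\end{document}
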